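# On the Hubbard Model at Weak Coupling below Half Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Bethe Ansatz integral equations of the one dimensional Hubbard model in zero magnetic field to all orders in the interaction, at any density below half filling. The holon and spinon velocities, the Luttinger parameter and the ground state energy have Borel summable expansions without logarithms of the coupling. For the velocities, the Luttinger parameter and the chemical potential we obtain the coefficients in closed form, as polylogarithms, and list them through third order. We also determine the growth of the series at large order. For the energy this proves a conjecture of Mariño and Reis, including its prefactor.

PACS numbers: 71.10.Fd, 71.10.Pm, 02.30.Ik

---

Below half filling the low energy physics of the repulsive Hubbard chain is governed by the charge and spin velocities $v_c,v_s$ and the Luttinger parameter $K_\rho$. The Bethe Ansatz (BA) of Lieb and Wu [1,2] gives these quantities exactly in terms of linear integral equations [3]. The equations become singular when the interaction is switched off, which makes the weak coupling expansion hard to extract.

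We consider the Hamiltonian

$$
{\cal H}=-\sum_{j,\varsigma}\left(\Psi^\dagger_{j+1,\varsigma}\Psi_{j,\varsigma}+\text{h.c.}\right)+4u\sum_j n_{j\uparrow}n_{j\downarrow}\tag{1}
$$

at zero magnetization and density $0<n<1$, with $u>0$ until the end of the letter. The energy per site is $e$, and $\mu=\partial e/\partial n$. We put

$$
k_F=\frac{\pi n}{2},\qquad \sigma=\sin k_F,\qquad v_F=2\sigma,\qquad \eta=\frac{u}{\pi\sigma}.
$$

Frahm and Pfannmüller [4] found $v_c-v_s=4u/\pi$ to leading order at small density. Their velocities contain terms $u\ln u$, which they expected to disappear at fixed $n$. First order results at general density are known from field theory and have been compared with numerical BA data [5]. Benfatto, Falco and Mastropietro proved Borel summability of the free energy and of correlation functions by constructive methods [6].

More is known about the energy series. It is explicit at half filling [7], and its second order is known as an integral for all $n$ [8]. For the continuum gas, low orders have been derived rigorously [9] and high orders by Volin's matching method [10,11]. On the lattice, Mariño and Reis [12] obtained the coefficients as power series in $n$ and noted the difficulty of finding them in closed form. They also conjectured their large order behaviour at every filling.

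In this letter we derive three results from the BA integral equations. They hold for $0<n\le n_0$ with any fixed $n_0<1$.

(i) The quantities $v_c/v_F$, $v_s/v_F$, $K_\rho$ and $e$ have asymptotic power series in $\eta$, uniformly in $n$. No logarithm of $u$ occurs at any order. For small $\eta>0$ the Borel sums are the exact values.

(ii) Every coefficient of $v_c,v_s,K_\rho$ and $\mu$ is a polynomial in $k_F$, trigonometric functions, zeta values and one explicit sequence of polylogarithms. The first three orders are given in (25)–(28).

(iii) The large order behaviour is given by (31) and (32). Equation (32) is the conjecture of [12].

We start from the equations in the form used in [3,4]. Let the charge rapidities fill $|k|\le k_0<\pi/2$, and write $x=\sin k$, $s=\sin k_0$ and $r(x)=\sqrt{1-x^2}$. Let $K$ be the convolution on $[-s,s]$ whose kernel has Fourier transform $(1+e^{2u|\omega|})^{-1}$. This kernel is positive with integral $1/2$, so $\chi_p=(1-K)^{-1}p$ exists for every continuous $p$. With $f=\chi_{1/(2\pi r)}$ and $g=\chi_{2x/r}$ one has

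$$
\begin{gathered}
n=\int f,\qquad e=-2\int rf,\qquad K_\rho=\tfrac12\chi_1(s)^2,\\
v_c=\frac{g(s)}{2\pi f(s)},\qquad v_s=\frac{\int e^{\pi x/2u}g}{2\pi\int e^{\pi x/2u}f}.
\end{gathered}\tag{2}
$$

The density determines $k_0$ uniquely [2]. We also use the compressibility relation [3,5]

$$
\partial\mu/\partial n=\pi v_c/(2K_\rho).\tag{3}
$$

All of these quantities can be expressed through one entire function. Differentiating the equation for $\chi_p$ and integrating against $\chi_q$ gives the well known identity (compare [13,14])

$$
\int\left(q\chi_{p'}+q'\chi_p\right)=\chi_p(s)\chi_q(s)-\chi_p(-s)\chi_q(-s).\tag{4}
$$

Following the idea of a running coupling [15], we replace $(s,u)$ by $(a,\lambda)$, where

$$
u=2\pi a\lambda,\qquad s=2a\beta,\qquad \beta=\tfrac12+\lambda\big(1-\ln4|\lambda|\big).\tag{5}
$$

By symmetry of $K$ we have $\chi_p(s)=\int p\,dm$, with $m=\delta_s+(1-K)^{-1}K(\cdot-s)$. Define

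$$
E(t)=\int e^{tx/2a}\,dm,\qquad S(t)=\frac{E(t)-bE(-t)}{1+2\lambda t},\qquad b=\frac{E(-t_*)}{E(t_*)},\qquad t_*=\frac1{2\lambda}.\tag{6}
$$

These depend on $\lambda$ but not on $a$. For $p$ holomorphic in the unit disc put $E[p]=p(2a\partial_t)E|_{t=0}$, and define $S[p]$ in the same way. Then $\chi_p(s)=E[p]$, and (4) turns (2) into

$$
k_F=\tfrac12E(0)E[\arcsin],\quad K_\rho=\tfrac12E(0)^2,\quad v_c=\frac{2E[x/r]}{E[1/r]},\quad v_s=\frac{2S[x/r]}{S[1/r]},\tag{7}
$$

$$
e=-\frac{2a}{\pi}\,\frac{r(2a\partial_t)}{r(2a\partial_{t'})}\,\frac{E(t)E(t')-E(-t)E(-t')}{t+t'}\bigg|_{t=t'=0},\qquad \mu=-\frac{2E[r]}{E(0)}.\tag{8}
$$

The formula for $\mu$ uses $\partial_s\int q\chi_p=2\chi_p(s)\chi_q(s)$, valid for even $p$ and $q$.

We determine $E$ by the Wiener–Hopf method. For imaginary $t$ the symbol of $1-K$ is $1/[G(\lambda t)G(-\lambda t)]$, where

$$
G(\nu)=\frac{\sqrt{2\pi}\,(\nu/e)^\nu}{\Gamma(\frac12+\nu)},\qquad G(\nu)G(-\nu)=1+e^{\pm2\pi i\nu}\quad(\pm\operatorname{Im}\nu>0).
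$$

The choice (5) removes $\ln\lambda$ from the combination

$$
\varphi(t)=e^{\beta t}G(\lambda t)=\frac{\sqrt{2\pi}\,e^{t/2}(t/4)^{\lambda t}}{\Gamma(\frac12+\lambda t)}.\tag{9}
$$

The last expression is entire in $\lambda$. On the whole line, $m-K*m$ equals $\delta_s$ plus smooth tails to the right and left of $[-s,s]$. Its Fourier transform therefore gives

$$
E(t)=\varphi(t)A(-t)+\varphi(-t)B(t),\tag{10}
$$

where $A-1$ and $B$ are holomorphic and $O(1/(1+|t|))$ in the right half plane.

In that half plane $E(t)/\varphi(t)=1+O(1/t)$ and $E(-t)/\varphi(t)=e^{-2\beta t}+O(1/t)$. Divide (10) and its reflection by $\varphi(t)(t+y)$, with $\operatorname{Re}y>0$, and integrate along the imaginary axis. This yields $A=1-{\cal C}B$ and $B=-{\cal C}A$, with

$$
({\cal C}Q)(y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\varphi(-t)}{\varphi(t)}\frac{Q(t)\,dt}{t+y}
=\int_0^\infty\frac{W(\tau)Q(\tau)}{\tau+y}\,d\tau,\qquad W(\tau)=\frac{\sin2\pi\lambda\tau}{\pi\varphi(\tau)^2}.\tag{11}
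$$

For the second form we folded both half axes onto the positive axis, using Jordan's lemma and $\varphi(t)\varphi(e^{\mp i\pi}t)=1+e^{\pm2\pi i\lambda t}$.

Next we continue the solution to the sectors

$$
\Sigma^\pm:\qquad 0<|\lambda|<\lambda_0,\qquad -\pi/12<\pm\arg\lambda<13\pi/12 .
$$

We call a function *regular* if it is holomorphic there and each of its $\lambda$-derivatives is bounded. By Taylor's formula a regular function has an asymptotic power series at $\lambda=0$.

Fix $0<\delta\le1/100$ with $(1+8\delta)\sin(\pi n_0/2)<1$. By Stirling's formula and the product formula above, $G$ is bounded in the cut plane. So is $1/G$, away from the zeros $\nu=-\frac12,-\frac32,\dots$ Since $\lambda\ln\lambda\to0$, for small $\lambda_0$ we obtain

$$
|\varphi(t)|\le Ce^{\operatorname{Re}t/2+\delta|t|},\qquad |W(\tau)|\le C|\lambda\tau|\,e^{-\operatorname{Re}\tau+3\delta|\tau|}.\tag{12}
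$$

The first bound holds in a full disc of $\lambda$. The second holds whenever $\lambda\tau$ keeps a fixed distance from the zeros of $G$.

For $\lambda\in\Sigma^\pm$ we integrate in (11) along the ray $\Gamma^\pm$ given by $\arg\tau=\mp\vartheta$, with $\pi/6\le\vartheta\le\pi/3$. There $|\arg\lambda\tau|\le11\pi/12$, so (12) applies. Cauchy's estimate on discs of radius proportional to $1/(1+|\tau|)$ gives

$$
|\partial_\lambda^jW|\le C_j|\tau|(1+|\tau|)^je^{-|\tau|/4}.
$$

Hence ${\cal C}$ is regular, with norm $O(\lambda)$ on bounded functions on the ray. The Neumann series gives unique regular solutions $A^\pm=1+O(\lambda)$ and $B^\pm=O(\lambda)$. The integrals extend them to the plane cut along $-\Gamma^\pm$, with uniform bounds outside any sector around the cut. Changing $\vartheta$ only moves the cut.

Define $E^\pm$ by (10), with the same cut for $\varphi$. Across $\Gamma^\pm$ the function $A(-t)$ jumps by $-2\pi iWB$, while $\varphi(-t)$ jumps by $2\pi iW\varphi(t)$. These jumps cancel in (10), and so do those across $-\Gamma^\pm$. Thus $E^\pm$ is entire. For each $t$ we can choose $\vartheta$ so that $t$ and $-t$ stay at an angle of at least $\pi/12$ from the cut. It follows that $E^\pm$ is regular in the norm

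$$
\|E\|=\sup_t|E(t)|\,e^{-(1/2+4\delta)|t|},
$$

with room to spare for polynomial factors. Moreover $E^\pm=\sqrt2e^{t/2}+O(\lambda)$, and $E^\pm=E$ for $\lambda>0$.

The same holds for $S$. For $\lambda>0$ we have $\varphi(-t_*)=0$, so that

$$
b=B(-t_*)/A(-t_*).\tag{13}
$$

The right side is regular and $O(\lambda^2)$, because $W$ vanishes at $t_*$ and $W/(2\lambda\tau-1)$ obeys the same bounds as $W$. By analytic continuation the numerator of $S$ vanishes at $-t_*$ throughout $\Sigma^\pm$. We have $|1+2\lambda t|^{-1}\le1+|t|$ for $|t+t_*|\ge1$, and the maximum principle covers the remaining disc. Each division by $1+2\lambda t$ therefore costs only a factor $C(1+|t|)$.

Cauchy's estimate gives $|E^{(j)}(0)|\le C\sqrt{j+1}\,(\frac12+4\delta)^j\|E\|$. The quotient in (8) is entire and has the same exponential bound as $E(t)E(t')$, again by the maximum principle. So $k_F/a$, $v_c/a$, $v_s/a$, $K_\rho$, $\mu$ and $e$ are regular in $\lambda$ and holomorphic in $a$, on a disc of radius larger than $\sin(\pi n_0/2)$.

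To fix the density, put $F(a,\lambda)=\sin k_F/a=1+O(\lambda)$. For given $\sigma$ and $\eta$ we must solve

$$
h=F(\sigma/h,\eta h/2),\qquad a=\sigma/h,\qquad \lambda=\eta h/2.\tag{14}
$$

The $h$-derivative of the right side of the first equation is $O(\eta)$. The contraction principle gives a solution $h=1+O(\eta)$, holomorphic in $\sigma$ and regular in $\eta$ on slightly narrower sectors. For real $\sigma$ and small $\eta>0$ it gives $s<1$, so it is the physical solution.

This proves the existence of the power series in (i). Their Borel summability will follow from (30) below.

We now calculate the coefficients. Put $\nu=\lambda t$ and $\Omega(\nu)=\Gamma(1+2\nu)/\Gamma(1+\nu)^2$. The building block is

$$
J(t)=\frac{e^{t/2}\,{}_1F_1(-\nu;1;-t)}{\Omega(\nu)}=\frac1{\Omega(\nu)}\oint\frac{e^{tx/2a}}{x-a}\left(\frac{x+a}{x-a}\right)^{\nu}\frac{dx}{2\pi i},\tag{15}
$$

with a contour around $[-a,a]$. Confluent hypergeometric functions with a variable exponent were used in a similar way for the generalized sine kernel [16].

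The duplication formula gives $\varphi(t)=\sqrt2e^{t/2}t^\nu/[\Gamma(1+\nu)\Omega(\nu)]$. The connection formula between ${}_1F_1$ and Tricomi's function $U$ [17, §13.2] then reads $\sqrt2J(t)=\varphi(t)\Phi_1(t)+\varphi(-t)\Phi_2(-t)$, with

$$
\begin{aligned}
\Phi_1(t)&=(-t)^{-\nu}U(-\nu,1,-t)\simeq\sum_{m\ge0}\frac{(-\nu)_m^2}{m!\,t^m},\\
\Phi_2(t)&=\frac{\lambda\Omega(\nu)}{\Omega(-\nu)}(-t)^{1-\nu}U(1-\nu,1,-t)\simeq\frac{\lambda\Omega(\nu)}{\Omega(-\nu)}\sum_{m\ge0}\frac{(1-\nu)_m^2}{m!\,t^m}.
\end{aligned}\tag{16}
$$

The large $t$ expansions are uniform for small $\nu$ [17, §13.7], so they may be expanded in $\lambda$. Each $\lambda$-coefficient of $\Phi_1$ and $\Phi_2$ is holomorphic off $[0,\infty)$ and $O(|t|^{-1/2})$ at the origin.

We claim that, as power series in $\lambda$,

$$
E(t)=\sqrt2\,\big[X(t)J(t)+Y(-t)J(-t)\big],\tag{17}
$$

where the coefficients of $X$ and $Y$ are polynomials in $t$ fixed by

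$$
\big[X(t)\Phi_1+Y(-t)\Phi_2\big]_+=1,\qquad \big[Y(t)\Phi_1+X(-t)\Phi_2\big]_+=0.\tag{18}
$$

Here $[\ ]_+$ is the polynomial part at large $t$, taken order by order in $\lambda$. Since $\Phi_1=1+O(\lambda^2)$ and $\Phi_2=O(\lambda)$, (18) is a recursion. It has a unique solution, with coefficients in $\mathbb Q[\zeta(2),\zeta(3),\dots]$.

To prove the claim, note that the right side of (17) has the form (10). The two expressions inside the brackets of (18) take the places of $A(-t)$ and $B(-t)$. Suppose that they agree with $A(-t)$ and $B(-t)$ below order $\lambda^j$, and let $D_1,D_2$ be the differences at order $j$. These are holomorphic off $[0,\infty)$ and $O(|t|^{-1/2})$ at zero. They tend to zero at infinity for $|\arg t|\ge\pi/4$.

The combination $e^{t/2}D_1(t)+e^{-t/2}D_2(-t)$ is entire of exponential type, because the coefficients on both sides of (17) are. This continues $D_1$ and $D_2$ across the positive axis, as entire functions of exponential type. By the Phragmén–Lindelöf and Liouville theorems both vanish, and the claim follows by induction.

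The expansion of $b$ is obtained by putting $t=1/(2\lambda)$ in the large $t$ series of $A(-t)$ and $B(-t)$. Indeed, both arise from expanding $1/(\tau-t)$ in powers of $\tau/t$ in (11). Up to $O(\lambda^4)$ we find

$$
X=1+\lambda^2(\tfrac12-t)+\lambda^3(t-2),\qquad Y=-\lambda+2\lambda^2-\lambda^3(t+\tfrac{15}2),\qquad b=2\lambda^2-4\lambda^3.\tag{19}
$$

It remains to apply (17) to the lattice driving terms. Let $p$ have parity $\varpi=\pm1$, and let $I[p](\nu)$ be the contour integral in (15) with $p(x)$ in place of $e^{tx/2a}$. A factor $t$ acts on $p$ as $2a\,d/dx$. With $\epsilon=u/\pi$ and $t=\nu/\lambda$ we therefore get

$$
E[p]=\sqrt2\sum_j\epsilon^j\,[\nu^j]\,\frac{Z\,I[p^{(j)}]}{\Omega},\qquad Z=X+\varpi Y,\tag{20}
$$

where $[\nu^j]$ extracts a Taylor coefficient. The same formula gives $S[p]$ if we take

$$
Z=\frac{X-bY}{1+2\nu}+\varpi\,\frac{Y-bX}{1-2\nu}.
$$

Rescaling $x$ shows that $a\partial_aI[p]=I[xp']$. Writing $x=a+(x-a)$ and integrating by parts then gives

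$$
I[p']=\partial_aI[p]-\frac\nu a\big(I[p](\nu)-\varpi I[p](-\nu)\big).\tag{21}
$$

Put $a=\sin\theta$ and $c=\cos\theta$. The recursion starts from

$$
I[1/r]=P/c,\qquad I[(x/r)']=\partial_a(aP/c),\qquad P(\nu)={}_2F_1(-\nu,1+\nu;1;-\tan^2\theta).\tag{22}
$$

For $\nu=0,1,2,\dots$ the substitution $y=(x-a)/(x+a)$ reduces the first formula to the generating function of the Legendre polynomials. It extends to all $\nu$ because each power of $a$ has a coefficient polynomial in $\nu$. The second formula follows from the scaling relation. The only other values needed in (20) are $I[p](0)=p(a)$ and $[\nu^1]I[x/r]=2\theta-(a/c)\ln c^2$.

The Legendre function obeys $a\partial_aP=\nu[(1+a^2)P/c^2-\bar P]$, where $\bar P=P(-\nu)$. Hence $P=\sum_m\Lambda_m\nu^m$, with $\Lambda_0=1$ and

$$
\Lambda_{2m+1}(\theta)=2\int_0^\theta\Lambda_{2m}\tan\theta'\,d\theta',\qquad \Lambda_{2m+2}(\theta)=2\int_0^\theta\frac{\Lambda_{2m+1}\,d\theta'}{\sin\theta'\cos\theta'}.\tag{23}
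$$

These iterated integrals are multiple polylogarithms of $-\tan^2\theta$.

Let ${\cal R}$ be the ring generated over $\mathbb Q[\zeta(2),\zeta(3),\dots]$ by $\theta$, $(\sin\theta)^{\pm1}$, $(\cos\theta)^{\pm1}$ and the $\Lambda_m$. By (20)–(23), all coefficients of $k_F,v_c,v_s,K_\rho$ and $\mu$ in powers of $\epsilon$ belong to ${\cal R}$. This ring is closed under $d/d\theta$, so inverting $k_F=\theta+O(\epsilon)$ does not leave it.

This proves (ii): *at fixed density, each coefficient of $v_c,v_s,K_\rho$ and $\mu$ in powers of $u/\pi$ is an element of ${\cal R}$ evaluated at $k_F$, and is obtained in finitely many algebraic steps.*

For the first three orders we need

$$
T=\tan^2\theta,\qquad \ell=-\ln c^2,\qquad M=\zeta(2)-\operatorname{Li}_2(a^2),\qquad N=\frac12\int_{a^2}^1\frac{\ln^2(1-x)}x\,dx.
$$

In these terms $P/\Omega=e^{\ell\nu}\big(1-M\nu^2+2N\nu^3+\dots\big)$. For $p=1/r$ and $q=x/r$ the recursion gives

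$$
\begin{aligned}
I[p']&=(1+2\nu)aP/c^3,\qquad I[q']=(1+\nu+\nu a^2)P/c^3-\nu\bar P/c,\\
I[p'']&=(1+2\nu)(1+2a^2+2\nu a^2)P/c^5-2\nu\bar P/c^3,\\
I[q'']&=(1+2\nu)a\big[(3+\nu+\nu a^2)P/c^5-\nu\bar P/c^3\big],\\
I[p''']&=(1+2\nu)a\big[(3+2\nu)(3+2a^2+2\nu a^2)P/c^7-6\nu\bar P/c^5\big],\\
I[q''']&=(1+2\nu)\big[3+12a^2+\nu(1+13a^2+2a^4)+2\nu^2a^2(1+a^2)\big]P/c^7\\
&\quad-2\nu^2P/c^3-\nu\big[7+2a^2(1+2\nu+2\nu^2)\big]\bar P/c^5 .
\end{aligned}
$$

Inserting these and (19) into (20), and writing $\alpha=2\lambda$, we obtain through third order

$$
\begin{aligned}
K_\rho&=1-\alpha+\tfrac32\alpha^2-3\alpha^3,\\
\sigma/a&=1+\ell\alpha+\big[T(2\ell-M)-\tfrac12\big]\alpha^2+d\alpha^3,\\
\mu&=-2\cos k_F+4\epsilon k_F-2\epsilon^2M/c+2\epsilon^3a(4N-4M-\ell M)/c^3,\\
v_s&=2(1+\alpha+\tfrac12\alpha^2+\alpha^3)\big\{\sigma+a\big[-2\alpha+(2-TM)\alpha^2+d'\alpha^3\big]\big\},
\end{aligned}\tag{24}
$$

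where

$$
\begin{aligned}
d&=2T(1+3T)N-T(1+2T)\ell M+2T^2(\ell^2+2\ell-4M)-T+\tfrac34,\\
d'&=4T(1+3T)N-T(1+2T)\ell M+4T(1-T)M-4T(\ell^2+2\ell+2)-1 .
\end{aligned}
$$

From now on $T,\ell,M,N$ are evaluated at $\theta=k_F$. Inversion of the second line of (24) gives $a/\sigma=1-\ell\eta+(TM+\frac12)\eta^2+O(\eta^3)$. Using (3) for $v_c$, we arrive at

$$
K_\rho=1-\eta+\big(\tfrac32-\ell\big)\eta^2-\big(\tfrac52-3\ell+\ell^2-TM\big)\eta^3+O(\eta^4),\tag{25}
$$

$$
\begin{aligned}
\frac{v_c}{v_F}={}&1+\eta+\big(\ell-TM-\tfrac12\big)\eta^2\\
&+\big[4T(1+3T)N-2T(1+6T)M+(1-6T)\ell^2-\ell+\tfrac12\big]\eta^3+O(\eta^4),
\end{aligned}\tag{26}
$$

$$
v_c-v_s=\frac{4u}\pi-\frac{2u^2}{\pi^2\sigma}+\frac{4u^3}{\pi^3\sigma^2}\big[4T(1+\ell)-\ell-2T(1+2T)M\big]+O\!\left(\frac{u^4}{\sigma^3}\right),\tag{27}
$$

$$
\mu=-2\cos k_F+2un-\frac{2u^2M}{\pi^2\cos k_F}+\frac{4u^3}{\pi^3}\left[\frac{2\sigma(N-M)}{\cos^3k_F}-\frac{\ell^2}{\sigma\cos k_F}\right]+O(\eta^4).\tag{28}
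$$

These formulas can be compared with known limits. By (5),

$$
\sin k_0=\sigma+\frac u\pi\left(1+\ln\frac{\pi\sigma\cos^2k_F}{2u}\right)+O(u^2/\sigma).
$$

At small density this turns the first order of (26) and (27) into the velocities of [4], including their logarithm and constant. The $u^2$ term of (28) gives the energy coefficient $-n/12+(12-\pi^2)n^3/288+\dots$ of [12], whose coupling is $-2u$. As $n\to1$ all singular terms cancel in $v_s$. Its coefficients tend to those of $2(1-\eta-\frac12\eta^2-\eta^3)$, which is the expansion of the half filling result $2I_1(\pi/2u)/I_0(\pi/2u)$.

The large orders are controlled by the difference $\Delta$ between the two continuations, which overlap in $|\arg(-\lambda)|<\pi/12$. We trace it to the poles of the Wiener–Hopf kernel, as was done for continuum models in [18].

Take $\vartheta=\pi/6$. The poles $\tau_m=-(m+\frac12)/\lambda$ of $W$ lie in the wedge between $\Gamma^+$ and $\Gamma^-$. By (9) the residue at $\tau_0$ is $-\tau_0e^{-\tau_0}/(4\pi\lambda)$. The other poles lie in the part of the wedge with $\operatorname{Re}\lambda\tau<-1$. By (12), the boundary of that part contributes $O(e^{-3|\tau_0|/2})$. For $Q$ bounded and holomorphic in the wedge, and $|\arg y|\le3\pi/4$, we obtain

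$$
({\cal C}^+-{\cal C}^-)Q=-\frac{\kappa\,Q(\tau_0)}{1-2\lambda y}+O(\lambda\kappa),\qquad \kappa=\frac{i}{2\lambda}\,e^{1/2\lambda}.\tag{29}
$$

Subtracting the equations for the two continuations gives

$$
\Delta A=O(\lambda\kappa),\qquad \Delta B=\frac{\kappa}{1-2\lambda y}+O(\lambda\kappa).
$$

Now (10) gives $\Delta E=\sqrt2\kappa e^{-t/2}+O(\lambda\kappa e^{|\operatorname{Re}t|/2+2\delta|t|})$ for $\pi/4\le|\arg t|\le3\pi/4$. The Phragmén–Lindelöf theorem extends this to all $t$, with $3\delta$ in place of $2\delta$. Since $-t_*=\tau_0$, (13) gives $\Delta b=\kappa/2+O(\lambda\kappa)$. In norm, therefore,

$$
\Delta E=\sqrt2\,\kappa\,e^{-t/2}+O(\lambda\kappa),\qquad \Delta S=\tfrac12\sqrt2\,\kappa\,e^{-t/2}+O(\lambda\kappa).
$$

To leading order the jump multiplies $E[p]$ by $1+\varpi\kappa$ and $S[p]$ by $1+\varpi\kappa/2$. The two factors in $k_F$ have opposite parity, so $\Delta F=O(\lambda\kappa)$. Passing to fixed density through (14) thus changes the jumps only by $O(\lambda\kappa)$.

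Finally, $1/(2\lambda)=1/\eta-\ell+O(\eta)$. For $\eta<0$, up to relative errors $O(\eta)$, we find

$$
\Delta K_\rho=2\kappa,\qquad \Delta\frac{v_c}{v_F}=-2\kappa,\qquad \Delta\frac{v_s}{v_F}=-\kappa,\qquad \kappa=\frac{i\cos^2k_F}{\eta}\,e^{1/\eta}.
$$

We also have $\Delta e=O(\kappa)$ and $\Delta\mu=O(\kappa)$.

Each of these quantities ${\cal O}$ is bounded and holomorphic in a disc $|\eta|<\eta_0$ cut along the negative axis. Cauchy's formula reads

$$
{\cal O}(\eta)=\frac1{2\pi i}\int_{-\eta_0}^0\frac{\Delta{\cal O}(y)}{y-\eta}\,dy+\big(\text{holomorphic in }|\eta|<\eta_0\big).\tag{30}
$$

Expanding the denominator bounds the remainder after $j$ terms by $C^{j+1}j!\,|\eta|^j$, for small $\eta$ with $|\arg\eta|\le3\pi/4$. Watson's theorem [19] then gives Borel summability and completes the proof of (i). The same formula gives the coefficients of $\eta^j$:

$$
[\eta^j]\left(K_\rho,\ \frac{v_c}{v_F},\ \frac{v_s}{v_F}\right)=(-1)^j\,j!\,\frac{\cos^2k_F}{\pi}\left[\left(1,-1,-\tfrac12\right)+O(1/j)\right].\tag{31}
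$$

For the energy write $e\simeq\sum_je_j(n)u^j$. The series may be differentiated in $n$, since $e$ is holomorphic in $\sigma$. Equation (3) gives $\Delta(\partial_n^2e)=-4\pi\sigma\kappa\,(1+O(\eta))$, and hence

$$
e_j''(n)=(-1)^{j+1}\,2\sigma\cos^2k_F\;j!\,(\pi\sigma)^{-j}\,\big(1+O(1/j)\big),
$$

locally uniformly in $n$. Choose $n<n_1<1$ and use

$$
e_j(n)=e_j(n_1)+(n-n_1)e_j'(n_1)+\int_n^{n_1}(n'-n)\,e_j''(n')\,dn'.
$$

By (30) the first two terms are $O\big(j!\,[\pi\sin(\pi n_1/2)]^{-j}\big)$, which is exponentially smaller than the integral. By Laplace's method the integral equals $e_j''(n)\,(2\tan k_F/\pi j)^2\,(1+O(1/j))$. In the normalization of [12] the coefficients are $E_j=(-\frac12)^je_j$, so that for every $0<n<1$

$$
E_j(n)=-\frac4{\pi^3}\sin^2\frac{\pi n}2\,\left(2\pi\sin\frac{\pi n}2\right)^{1-j}\Gamma(j-1)\,\big(1+O(1/j)\big).\tag{32}
$$

This is the behaviour conjectured in [12], with the prefactor proposed there.

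The conjecture was stated for the attractive model, so we check that its BA equation has the same series. For $u<0$ let $Dp=p(x+iu)+p(x-iu)$, and let $K_2$ be the convolution on $[-s,s]$ with symbol $e^{-2|u\omega|}$. The density $\varrho$ of bound pairs obeys [12]

$$
(1+K_2)\varrho=D\frac1{2\pi r},\qquad n=\int(D1)\,\varrho,\qquad e=-2\int(Dr)\,\varrho .
$$

We keep (5), now with $\lambda<0$. The operator $D$ multiplies $e^{tx/2a}$ by $2\cos\pi\lambda t$. Thus $k_F$ and $e$ are again given by (7) and (8), provided the function (6) built from $1+K_2$ is multiplied by this factor.

The Wiener–Hopf factor is now $e^{\beta t}/G(|\lambda|t)=\varphi(t)/(2\cos\pi\lambda t)$, with $\varphi$ the last expression in (9). So (10) and the first form of (11) are unchanged. We rotate the two half axes onto $\Gamma^\mp$. The resulting operator differs from ${\cal C}^+$ by an integral of

$$
\frac{(1+e^{2\pi i\lambda\tau})\,Q(\tau)}{2\pi i\,\varphi(\tau)^2\,(\tau+y)}
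$$

around the wedge between the rays. This contour can be withdrawn to $|\lambda|\operatorname{Re}\tau\ge1/4$, where the integrand is exponentially small in $1/|\lambda|$.

The argument following (29) then shows that $\|E-E^+\|$ is exponentially small. By (14), so is the difference of the energies at equal density. The attractive energy therefore has the same series. By (32) its Borel transform is singular on the path of integration, at the point corresponding to $e^{-\pi\sigma/|u|}$. This is the exponential factor of the squared spin gap.

In this letter we have shown that the logarithms in the weak coupling limit of the BA equations come only from using $k_0$ in place of the density. At fixed density the expansion can be carried to any order in closed form. Its divergence is set by the spin gap of the attractive model, with explicit amplitudes for both velocities, the Luttinger parameter and the energy. Our estimates are uniform down to zero density. They do not cover the crossover at $n\to1$ or a finite magnetic field.
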